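\documentclass{elsart}
\usepackage{amsmath,amssymb}

\def\d{{\rm d}}
\def\k{{\bf k}}
\def\p{{\bf p}}
\def\q{{\bf q}}
\def\w{{\bf w}}
\def\u{{\bf u}}
\def\av#1{\langle #1\rangle}
\def\ov#1{\overline{#1}}

\begin{document}

\begin{frontmatter}

\title{Domain-independent bounds on the inverse and direct transfers in surface quasi-geostrophic turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surface quasi-geostrophic (SQG) equation is studied with fixed Ekman damping and a force confined to wavenumbers near $s$. Bounds are derived for the mean fluxes of its two invariants, uniformly in the domain size and the averaging time. For a bounded force, the inverse flux across a wavenumber $\ell$ vanishes as a power of $\ell/s$ if the energy spectrum between $\ell$ and $s$ is no steeper than $k^{-\alpha}$, with $\alpha<\sqrt{15}-3\approx0.87$. Nothing is assumed below $\ell$. For an arbitrary spectrum, this flux vanishes logarithmically if some moment of the temperature of order greater than $7/3$ is bounded. The direct flux vanishes logarithmically with no assumption on the flow, which excludes a dual cascade. Finally, exact solutions show that mean-square bounds on the force and the flow do not suffice to stop the inverse transfer. In these solutions nearly all of the injection reaches wavenumbers that tend to zero.
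\end{abstract}

\begin{keyword}
Surface quasi-geostrophic turbulence \sep Inverse flux \sep Direct flux \sep Infinite-domain limit
\end{keyword}

\end{frontmatter}

\section{Introduction}

When a rapidly rotating, stably stratified fluid fills a half-space and has no interior potential vorticity, its motion is determined by the temperature $\theta$ on the boundary \cite{Blumen,Held}. This temperature is carried by the surface flow $\u=(-\partial_y\psi,\partial_x\psi)$, and $\theta=\Lambda\psi$, where $\Lambda=(-\Delta)^{1/2}$. With Ekman pumping of strength $\mu>0$ and a source $f$, one has the SQG equation
\begin{equation}\label{sqg}
\partial_t\theta+J+\mu\Lambda\theta=f,\qquad J=J(\psi,\theta)=\u\cdot\nabla\theta .
\end{equation}
Here the domain is a periodic square of side $L$, with lowest wavenumber $k_0=2\pi/L$, and the force is spectrally supported in a band $s\le k\le\sigma s$.

Let $\av{\cdot}$ denote the spatial average. Advection conserves $\Psi_1=\av{\psi\theta}/2$ and the kinetic energy $\Psi_2=\av{\theta^2}/2$. The classical theory of two-dimensional turbulence \cite{K67} suggests a dual cascade, in which $\Psi_1$ flows to $k\ll s$ and $\Psi_2$ to $k\gg s$. The corresponding fluxes are
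\[
\Pi_1(\ell)=-\av{\psi^{<\ell}J},\qquad \Pi_2(K)=\av{\theta^{<K}J},
\]
where a superscript $<\ell$ denotes projection onto $k<\ell$. The question is whether these fluxes can persist when $L\to\infty$ at fixed $\mu$.

Tran \cite{Tran} argued that they cannot, because Ekman damping keeps $\Psi_2$ bounded. Assuming a spectrum $k^{-\alpha}$, with $\alpha<1$, for all $k<s$, he obtained
\begin{equation}\label{tran}
\Pi_1(\ell)\le C\,\frac{\ell}{k_0}\left(\frac{\ell}{s}\right)^{(1-\alpha)/2}\Psi_2^{3/2}.
\end{equation}
This bound diverges as $k_0\to0$ at fixed $\ell$. The truly unbounded case was treated only heuristically and was left open in Remark~1 of \cite{Tran}. The absence of a direct cascade was inferred from assumed power laws. The spectral bounds of Constantin \cite{C02} and of Tran and Bowman \cite{TB} also depend on the total energy or the domain size.

Later work on the fluxes either fixes the domain or assumes control of cubic quantities. Constantin, Tarfulea and Vicol \cite{CTV} exclude anomalous dissipation for critically damped SQG flow on a fixed domain. Liu, Lu and Wang \cite{LLW} treat a randomly forced viscous model in large boxes. They exclude an inverse flux if the third moment of $\theta$ is bounded and its low frequencies decay algebraically in $L^3$. They exclude a direct flux if $\theta$ is bounded in a Besov space $B^\varsigma_{3,\infty}$ with $\varsigma>1/3$. The exponent $3$ is natural: weak inviscid solutions in $L^3$ conserve $\Psi_1$ \cite{IV}, and Dai \cite{Dai} has shown that this fails for every smaller exponent.

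The present work bounds the time-averaged fluxes with no reference to $k_0$ and no cubic hypothesis. For a bounded force and $\alpha<\sqrt{15}-3$, the factor $\ell/k_0$ is removed, and the spectrum need only be known between $\ell$ and $s$ (Theorem~1). For an arbitrary spectrum, a moment of order above $7/3$ is enough (Theorem~2). The reason is that a bounded force injects $\Psi_1$ over most of the domain, whereas under either hypothesis only a small part of the domain is active at a large scale, and $\Psi_1$ cannot be gathered there fast enough. The direct flux is shown to vanish with no hypothesis on the flow (Theorem~3). On the other hand, if the force is bounded only in mean square, as in \cite{Tran}, a persistent inverse flux is possible despite the bounded energy (Theorem~4).

Section~2 collects some preliminary estimates. Sections~3 and~4 treat the inverse and direct transfers. Section~5 constructs the solutions with a persistent inverse flux, and Section~6 concludes.

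\section{Preliminary estimates}

This section fixes the notation and records several bounds that are independent of $L$.

All fields $\theta$ and $f$ are smooth and have zero mean. Smooth data and forces give global smooth solutions \cite{KNV,FPV}. The norms are $\|v\|_r=\av{|v|^r}^{1/r}$. An overline denotes either the average over $[0,T]$ of a solution started from rest, with $T$ arbitrary, or the average over one period of a time-periodic solution. In both cases
\begin{equation}\label{P}
\ov{\d G(\theta)/\d t}\ge0\qquad\text{whenever } G\ge0,\ G(0)=0 .
\end{equation}
For other initial data (\ref{P}) holds up to a term $G(\theta(0))/T$, which disappears in long-time averages.

Put $E=\ov{\|\theta\|_2^2}$, $F_r=(\ov{\|f\|_r^r})^{1/r}$ and $F_\infty=\sup|f|$. Taking $G=\Psi_1$ and $G=\Psi_2$ and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{basic}
E\le\frac{F_2^2}{\mu^2s^2},\qquad
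\mu\,\ov{\|\Lambda^{1/2}\theta\|_2^2}\le\ov{\av{f\theta}}\le D:=\frac{F_2^2}{\mu s}.
\end{equation}
If a multiplier $n(k)\ge0$ vanishes on the forcing band, then $G=\av{\theta\,n(\Lambda)\theta}/2$ gives
\begin{equation}\label{mono}
-\ov{\av{n(\Lambda)\theta\;J}}\ge\mu\,\ov{\av{n(\Lambda)\theta\;\Lambda\theta}}\ge0 .
\end{equation}
Hence $\ov\Pi_1(\ell)$ is nondecreasing for $\ell\le s$, and it is at least $\mu\ov{\|\theta^{<\ell}\|_2^2}$. Likewise, for $K>\sigma s$, $\ov\Pi_2(K)$ is nonincreasing and is at least the energy dissipation in $k\ge K$. Taking $G=\|\theta^{<K}\|_2^2/2$ shows that $\ov\Pi_2(K)\le D$.

Let $\delta_hv=v(\cdot+h)-v$. The dissipation has the standard representation (see \cite{CC})
\[
\av{v\Lambda v'}=\frac1{4\pi}\int_{\mathbb R^2}\av{\delta_hv\,\delta_hv'}\frac{\d h}{|h|^3}.
\]
Define $g=\mu^{-1}\Lambda^{-1}f$ and $\Gamma=\int|\delta_hg|^2|h|^{-3}\d h$. Since $f$ is band-limited, $\|\delta_hg\|_r\le C\min(1,s|h|)\|f\|_r/(\mu s)$, with $C=C(\sigma)$. Therefore
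\begin{equation}\label{Gamma}
\|\Gamma\|_{r/2}\le C\|f\|_r^2/(\mu^2s),\qquad 2\le r\le\infty .
\end{equation}
For a nondecreasing, locally Lipschitz function $P$, let $Q_h=\delta_hP(v)/\delta_hv\ge0$, with $Q_h=0$ where $\delta_hv=0$. Young's inequality gives
\begin{equation}\label{level}
\av{P(v)(f-\mu\Lambda v)}\le\frac{\mu}{8\pi}\int\av{Q_h(|\delta_hg|^2-|\delta_hv|^2)}\frac{\d h}{|h|^3}.
\end{equation}
Take $v=\theta$ and $P(v)=v^3$. Then $\frac14|\delta_h\theta|^2\le Q_h\le\frac32(\theta^2+\theta(\cdot+h)^2)$. The time average of the left-hand side of (\ref{level}) is nonnegative, by (\ref{P}) with $G=\av{\theta^4}/4$. It follows that
\begin{equation}\label{L4}
\int\ov{\|\delta_h\theta\|_4^4}\,\frac{\d h}{|h|^3}\le12\,\ov{\av{\theta^2\Gamma}}\le\frac{CEF_\infty^2}{\mu^2s}.
\end{equation}

Throughout, $\chi$ is a fixed smooth nonincreasing function, equal to $1$ on $[0,2]$ and to $0$ on $[4,\infty)$.

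\section{Diminishing inverse transfer in large domains}

This section contains the main results. Its constants may depend on $\mu$, $\sigma$, $F_r/s$ and the parameters $a,\alpha,m,r,M,\gamma$ below. They never depend on $L$, $T$ or $\ell$.

{\bf Theorem 1.} {\it Let $f$ be bounded and let $\alpha<\sqrt{15}-3$. There is $\gamma=\gamma(\alpha)>0$ with the following property. If $\ell\le s/4$ and
\begin{equation}\label{spec}
\sum_{k\le|\p|<2k}\ov{|\widehat\theta(\p)|^2}\le a\,(k/s)^{1-\alpha}\qquad\text{for }\ell\le k\le s/2,
\end{equation}
then $\ov\Pi_1(\ell)\le C(\ell/s)^\gamma$.}

{\bf Theorem 2.} {\it Let $2<r\le\infty$ and $m>7/3$, and suppose that $\ov{\|\theta\|_m^m}\le M$. Then for every $0<\gamma<(r-2)/(5r-6)$, read as $1/5$ when $r=\infty$,
\[
\ov\Pi_1(\ell)\le C\,[\ln(s/\ell)]^{-\gamma}\qquad\text{for }\ell\le s/16 .
\]}

Both theorems follow from one estimate, which is derived first. Rescale space and time by the same factor so that $\ell=1$. This leaves $\theta$, $\mu$, $f/s$ and $\Pi_1$ unchanged, and now $s\ge4$. One may assume $k_0<1$, since otherwise the flux is zero.

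\subsection{A localized balance}

Let $\beta(k)$ be smooth, with $0\le\beta\le k^{-1/2}$, $\beta=0$ for $k\le1$ and $\beta=k^{-1/2}$ for $k\ge2$. Write $\beta$ also for $\beta(\Lambda)$, and put
\[
b=\beta\theta,\qquad e=\ov{\|b\|_2^2}\le\sum_{k\ge1}k^{-1}\ov{|\widehat\theta(\k)|^2}.
\]
Thus $b^2/2$ is a density for the part of $\Psi_1$ above the cutoff. Using $\av{\psi J}=0$ and (\ref{mono}) with $n=k^{-1}1_{k\ge1}-\beta^2$, one has $\ov\Pi_1\le\ov{\av{b\,\beta J}}$.

Fix an even kernel $\rho$ on $\mathbb R^2$ that has unit integral, is comparable to $(1+|z|)^{-6}$, and has Fourier support in the disk of radius $1/2$. Such a kernel is obtained by convolving $(1+|z|)^{-6}$ with a nonnegative, even, band-limited Schwartz function. For a threshold $B>0$, define
\[
H=\rho*b^2,\qquad W=\rho*\frac{B}{B+H},\qquad V=1-W .
\]
The weight $W$ selects the regions where $H\lesssim B$. Clearly $0\le W\le1$ and $\ov{\av V}\le e/B$. Moreover $H(x)\le C(1+|z|)^6H(x-z)$. Since $\rho(z)(1+|z|)^3$ is integrable and $BH^{1/2}/(B+H)\le B^{1/2}$, it follows that
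\begin{equation}\label{WH}
WH^{1/2}\le CB^{1/2}.
\end{equation}
Here and below the constants are independent of $B$.

The functional $G=\av{H-B\ln(1+H/B)}/2$ is nonnegative, and $\d G/\d t=\av{Vb\,\partial_tb}$. Substituting $\partial_tb=\beta f-\mu\Lambda b-\beta J$ in (\ref{P}) yields
\begin{equation}\label{local}
\ov\Pi_1\le\ov{\av{Vb\,\beta f}}-\mu\,\ov{\av{Vb\,\Lambda b}}+\ov{\mathcal N},\qquad
\mathcal N=\av{Wb\,\beta J}.
\end{equation}
The product $V\beta f$ has spectrum in $k\ge s/2$, and $\|\beta f\|_r\le Cs^{-1/2}\|f\|_r$. By H\"older's inequality,
\[
\ov{\av{Vb\,\beta f}}\le Cs^{-1}E^{1/2}F_r\,(e/B)^{1/2-1/r}.
\]
For the second term, use the pointwise inequality $b\Lambda b\ge\Lambda(b^2)/2$ of \cite{CC}. Since $V$ is bounded and band-limited, $|\Lambda V|\le C$. Hence $-\ov{\av{Vb\Lambda b}}\le Ce$.

\subsection{The weighted nonlinear term}

Let $\theta_0=\chi(\Lambda)\theta$ and $\u_0=\chi(\Lambda)\u$. For $j\ge1$, let $\theta_j=[\chi(2^{-j}\Lambda)-\chi(2^{1-j}\Lambda)]\theta$, which is supported in $2^j\le k\le2^{j+2}$. Put $v_0=|\theta_0|+|\u_0|$, and $v_i=|\theta_i|$ for $i\ge1$.

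For $j\ge1$ one has $\theta_j=2^{j/2}\varphi_j*b$, where $\varphi_j=2^{2j}\varphi(2^j\cdot)$ and $\varphi$ is a fixed Schwartz function. Thus $\theta_j^2\le C2^j|\varphi_j|*b^2$. Comparing $|\varphi_j|$ with $\rho$ and using (\ref{WH}) gives
\begin{align}
W(x)\,|\theta_j(x+z)|&\le C(1+|z|)^3\,2^{3j/2}B^{1/2},\label{loc1}\\
W(x)\Big(\int_{|z'-z|\le3}\theta_j(x+z')^2\,\d z'\Big)^{1/2}&\le C(1+|z|)^3\,2^{j/2}B^{1/2}.\label{loc2}
\end{align}

Now symmetrize $\mathcal N$ in its three factors of $\theta$:
\[
\mathcal N=-\frac16\sum_{\w+\k+\p+\q=0}\widehat W(\w)\,\Sigma\;\widehat\theta(\k)\widehat\theta(\p)\widehat\theta(\q),
\]
\begin{equation}\label{Sigma}
\Sigma=\sum_{\rm cyclic}N(\k)\,(\p\times\q)\Big(\frac1p-\frac1q\Big),\qquad
N(\k)=\beta(k)\,\beta(|\k+\w|).
\end{equation}
The cyclic sum is over $(\k,\p,\q)$. If $\w=0$ and $k,p,q\ge2$, then $\Sigma=0$. Indeed the three cross products then coincide, and $\sum_{\rm cyclic}k^{-1}(p^{-1}-q^{-1})=0$. This is the conservation of $\Psi_1$.

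Let $\mathcal N_{ijl}$ be the contribution of $\theta_i(\k),\theta_j(\p),\theta_l(\q)$. The terms with all indices at most $6$ add up to $\av{W\,\beta\theta'\,\beta J(\psi',\theta')}$, where $\theta'=\chi(2^{-6}\Lambda)\theta=\Lambda\psi'$. As in (\ref{loc1}), $W|\beta\theta'|\le CB^{1/2}$. Also $\|\beta J(\psi',\theta')\|_1\le C\|\theta\|_2^2$. So these terms contribute at most $CB^{1/2}\|\theta\|_2^2$.

By symmetry it remains to consider $i\le j\le l$ with $l\ge7$. Since $w\le1/2$, these terms vanish unless $l\le j+3$, so that $j\ge4$.

{\bf Lemma.} {\it For such indices and $2<m<3$,
\begin{align}
|\mathcal N_{ijl}|&\le C2^{-j}\|v_i\|_2\|\theta_j\|_4\|\theta_l\|_4,\label{Na}\\
|\mathcal N_{ijl}|&\le C2^{-j}(2^{3j/2}B^{1/2})^{3-m}\|v_i\|_m\|\theta_j\|_m^{m-2}\|\theta_l\|_m,\label{Nb}\\
|\mathcal N_{ijl}|&\le C2^{i-j/2}B^{1/2}\|v_i\|_2\|\theta_l\|_2.\label{Nc}
\end{align}}

{\it Proof.} Regard $\Sigma$ as a function of $(\w,\k,\p)$, with $\q=-\w-\k-\p$. Consider it on the supports of $\widehat W$ and of the three blocks, with inner radii halved and outer radii doubled. Say that a function has size $t$ if it and each of its derivatives in the variables $(2^{-i}\w,2^{-i}\k,2^{-j}\p)$ are $O(t)$ there, uniformly in the indices. Sizes multiply.

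The functions $N(\k)$, $N(\p)$ and $N(\q)$ have sizes $2^{-i}$, $2^{-j}$ and $2^{-j}$. The vector $\p+\q$ has size $2^i$. Hence $\p\times\q=\p\times(\p+\q)$ has size $2^{i+j}$, and $q-p=(\q-\p)\cdot(\p+\q)/(p+q)$ has size $2^i$. Next,
\[
N(\p)^{-4}-N(\q)^{-4}=p^2|\p+\w|^2-q^2|\q+\w|^2
\]
is a homogeneous quartic polynomial that vanishes when $\k=\w=0$. It therefore has size $2^{i+3j}$, and $N(\p)-N(\q)$ has size $2^{i-2j}$. Rearranging (\ref{Sigma}) gives $\Sigma=\Sigma_1+(\k/k)\times{\bf\Sigma}_2$, where
\begin{align*}
\Sigma_1&=N(\k)(\p\times\q)\frac{q-p}{pq}-\k\times\Big[N(\p)\frac{\q}{q}+N(\q)\frac{\p}{p}\Big],\\
{\bf\Sigma}_2&=N(\p)(\p+\q)+[N(\q)-N(\p)]\,\p .
\end{align*}
Both have size $2^{i-j}$. For $i\ge1$, the factor $\k/k$ has size $1$. For $i=0$ it is absorbed by replacing $\widehat\theta_0$ with $\widehat\u_0$.

If $i\ge2$, then $\Sigma$ vanishes at $\w=0$. Each derivative in $\w$ gains a factor $2^{-i}$, and by the mean value theorem so does $\Sigma$ itself. Consequently, for every $i$, the symbols and their derivatives in the variables $(\w,2^{-i}\k,2^{-j}\p)$ are $O(2^{-j})$.

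Multiply the symbols by smooth cutoffs adapted to the enlarged supports and take inverse Fourier transforms. This gives a kernel $\mathcal K\ge0$ in $z=(z_0,z_1,z_2)\in\mathbb R^6$, with $\int(1+|z|)^3\mathcal K\,\d z\le C2^{-j}$, such that
\[
|\mathcal N_{ijl}|\le\int\mathcal K(z)\,\av{W(\cdot+z_0)\,v_i(\cdot+z_1)\,|\theta_j(\cdot+z_2)|\,|\theta_l|}\,\d z .
\]
H\"older's inequality and $W\le1$ give (\ref{Na}). The inequality $W|\theta_j|\le(W|\theta_j|)^{3-m}|\theta_j|^{m-2}$ and (\ref{loc1}) give (\ref{Nb}).

For (\ref{Nc}), divide the domain into equal squares $Q$ of side between $1$ and $2$. By (\ref{loc2}), the integral over $Q$ is at most
\[
C(1+|z|)^32^{j/2}B^{1/2}\,\sup_Qv_i(\cdot+z_1)\,\|\theta_l\|_{L^2(Q)}.
\]
The local form of Bernstein's inequality gives $\sum_Q\sup_Qv_i(\cdot+z_1)^2\le C2^{2i}\int v_i^2$. Summing over $Q$ with the Cauchy--Schwarz inequality completes the proof. \hfill$\square$

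Collecting these estimates in (\ref{local}), one obtains, for every $B>0$,
\begin{equation}\label{master}
\ov\Pi_1\le C\Big[e+(e/B)^{1/2-1/r}+B^{1/2}+\sum_{\substack{i\le j\le l\le j+3\\ l\ge7}}\ov{|\mathcal N_{ijl}|}\Big].
\end{equation}

\subsection{Proofs of the theorems}

{\it Proof of Theorem 1.} Increasing $\alpha$ weakens (\ref{spec}), so one may assume that $\kappa=1-\alpha$ lies in $(4-\sqrt{15},1)$. For $j\ge1$,
\[
\ov{\|\theta_j\|_2^2}\le C(2^j/s)^\kappa,\qquad e\le Cs^{-\kappa},\qquad \ov{\|\theta_j\|_4^4}\le Cs\,2^{-j}.
\]
The first two bounds follow from (\ref{spec}), and from (\ref{basic}) for wavenumbers $k\gtrsim s$. The third follows from (\ref{L4}) and Jensen's inequality, since $\theta_j$ is the convolution of $\theta$ with a kernel of zero integral and bounded $L^1$ norm that is at most $C2^{-j}|h|^{-3}$ in modulus.

Fix $\xi>0$ and split the sum in (\ref{master}) into three parts.
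\begin{itemize}
\item For $i=0$, (\ref{Nc}) gives at most $CB^{1/2}$.
\item For $i\ge1$ and $2^j\le s^\xi$, (\ref{Nc}) summed over $i$ gives $CB^{1/2}2^{j/2}(2^j/s)^\kappa$. The total is at most $CB^{1/2}s^{\xi(1/2+\kappa)-\kappa}$.
\item For $i\ge1$ and $2^j>s^\xi$, (\ref{Na}) summed over $i$ gives $C2^{-j}(2^j/s)^{(\kappa-1)/2}$. The total is at most $Cs^{[1-\kappa-\xi(3-\kappa)]/2}$.
\end{itemize}
Take $r=\infty$ and $B=s^{\delta-\kappa}$. Every term in (\ref{master}) is then a negative power of $s$, provided that $\delta>0$ is small and
\[
\frac{1-\kappa}{3-\kappa}<\xi<\frac{3\kappa}{1+2\kappa}.
\]
Such a $\xi$ exists when $\kappa^2-8\kappa+1<0$, which holds for $4-\sqrt{15}<\kappa<1$. The rescaled $s$ is the original $s/\ell$, so the theorem follows. \hfill$\square$

{\it Proof of Theorem 2.} By H\"older's inequality, $m$ may be lowered to any value in $(7/3,3)$ below the given one. The Riesz transforms are bounded on $L^m$ uniformly in $L$, so $\|v_i\|_m\le C\|\theta\|_m$. By (\ref{Nb}), the sum in (\ref{master}) is at most
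\[
CMB^{(3-m)/2}\sum_j(j+1)\,2^{(7-3m)j/2}\le CB^{(3-m)/2}.
\]
Put $c_1=1/2-1/r$ and $c_2=(3-m)/2$. If $e\le e_*\le C$, the choice $B=e_*^{c_1/(c_1+c_2)}$ gives $\ov\Pi_1\le Ce_*^{c_1c_2/(c_1+c_2)}$. This exponent tends to $(r-2)/(5r-6)$ as $m\to7/3$.

It remains to find a cutoff at which $e$ is small. In the original units, the value of $e$ for a cutoff $\ell'$ is at most $\sum_{k\ge\ell'}(\ell'/k)\ov{|\widehat\theta(\k)|^2}$. The integral of this expression against $\d\ell'/\ell'$ equals $E$. Hence $e\le E/\ln(s/4\ell)$ for some $\ell'\in[\ell,s/4]$. Since $\ov\Pi_1(\ell)\le\ov\Pi_1(\ell')$, the theorem follows. \hfill$\square$

{\bf Remark 1.} For a flow started from rest,
\[
\ov\Pi_1(\ell)=\frac{\av{\psi^{<\ell}\theta^{<\ell}}(T)}{2T}+\mu\,\ov{\|\theta^{<\ell}\|_2^2}.
\]
The theorems therefore bound both the growth of $\Psi_1$ below $\ell$ and the energy stored there. Under their hypotheses, neither an advancing cascade nor a condensate of finite energy density is possible. The limits $L\to\infty$ and $T\to\infty$ may be taken in either order.

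{\bf Remark 2.} The cancellation in $q-p$ is the one used to construct weak SQG solutions \cite{Resnick,Marchand}; see \cite{TD} for related bounds on the large-scale modes. It also sharpens the instantaneous bound (\ref{tran}) under the original hypothesis. The flux $\Pi_1(\ell)$ is given by (\ref{Sigma}) with $W=1$ and $N=k^{-1}1_{k\ge\ell}$. For $k\le p\le q$, the symbol vanishes unless $k<\ell\le q$. If $p\ge\ell$, then $|\Sigma|\le k/q$. If $p<\ell$, then $|\Sigma|\le1$ and $q<2\ell$. Hence
\[
|\Pi_1(\ell)|\le\sqrt2\sum_{k<\ell}|\widehat\theta(\k)|\sum_{\p}\min(1,\ell/p)\,|\widehat\theta(\p)|^2 .
\]
Suppose $\|\theta^{<k}\|_2^2\le(k/s)^{1-\alpha}\|\theta\|_2^2$ for all $k$, with $0<\alpha<1$. The first sum is at most $C(\ell/k_0)\|\theta^{<\ell}\|_2$, and the second equals $\ell\int_\ell^\infty\|\theta^{<k}\|_2^2k^{-2}\d k$. The exponent in (\ref{tran}) is therefore tripled:
\[
|\Pi_1(\ell)|\le\frac C\alpha\,\frac{\ell}{k_0}\left(\frac\ell s\right)^{3(1-\alpha)/2}\Psi_2^{3/2}.
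\]

\section{Diminishing direct transfer}

This section bounds the direct flux in terms of the force alone. The proof is a quantitative form of the renormalization argument of DiPerna and Lions \cite{DL}. Yuzbasioglu \cite{Y} uses the qualitative form for the energy equality of (\ref{sqg}) on a fixed domain.

{\bf Theorem 3.} {\it Let $2<r\le\infty$ and $\gamma=2-4/r$. There is $C=C(\sigma)$ such that, for all $K\ge2\sigma s$,
\[
\ov\Pi_2(K)\le\frac{CD_*}{[\ln(K/s)]^{\gamma}},\qquad
D_*=\frac{F_r^2}{\mu s}\Big[1+\Big(\frac{F_2}{\mu^2s}\Big)^{\gamma}\Big].
\]}

{\it Proof.} Let $\theta_K=\chi(4\Lambda/K)\theta=\omega_K*\theta$. This filter leaves $f$ unchanged. Since $\nabla\cdot\u=0$,
\[
\partial_t\theta_K+\u\cdot\nabla\theta_K+\mu\Lambda\theta_K=f-\mathcal C,\qquad
\mathcal C=\int\nabla\omega_K(h)\cdot\delta_{-h}\u\;\delta_{-h}\theta\,\d h .
\]
Because $\|\delta_h\u\|_2=\|\delta_h\theta\|_2$, one has
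\begin{equation}\label{comm}
\|\mathcal C\|_1\le C\sum_{\k}\min(k/K,K/k)\,k\,|\widehat\theta(\k)|^2 .
\end{equation}
Applying (\ref{mono}) with $n=1_{k<K}-\chi(4k/K)^2$ gives $\ov\Pi_2(K)\le\ov{\av{\theta_K\mathcal C}}$.

For $A>0$, let $P(v)={\rm sgn}(v)\max(|v|-A,0)$, so that $|v-P(v)|\le A$. Use (\ref{P}) with $G=\av{P(\theta_K)^2}/2$, and then (\ref{level}). Here $Q_h\le1$, and $Q_h=0$ unless $|\theta_K|>A$ at one of the two points. Thus
\[
\ov{\av{P(\theta_K)\mathcal C}}\le\ov{\av{P(\theta_K)(f-\mu\Lambda\theta_K)}}
\le\frac{\mu}{4\pi}\ov{\av{\Gamma\,1_{|\theta_K|>A}}}.
\]
By (\ref{Gamma}) and the H\"older and Chebyshev inequalities, it follows that
\begin{equation}\label{direct}
\ov\Pi_2(K)\le A\,\ov{\|\mathcal C\|_1}+\frac{CF_r^2}{\mu s}\Big(\frac E{A^2}\Big)^{\gamma/2}.
\end{equation}

Let $K_n=2^n\sigma s$ and $X_n=\ov\Pi_2(K_n)$, and sum (\ref{direct}) over $2N<n\le3N$. The sum of the weights $\min(k/K_n,K_n/k)$ is at most $3$ for all $k$, and at most $2^{-N}$ for $k<K_N$. The dissipation in $k\ge K_N$ is at most $X_N$, and the total dissipation is at most $D$. Since $X_n$ is nonincreasing,
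\[
NX_{4N}\le\frac{CA}{\mu}(X_N+2^{-N}D)+\frac{CNF_r^2}{\mu s}\Big(\frac E{A^2}\Big)^{\gamma/2}.
\]
Choose $A$ so that $CA/\mu=N/32$. By (\ref{basic}) and $4^\gamma\le16$,
\[
(4N)^\gamma X_{4N}\le\tfrac12N^\gamma X_N+CD_* .
\]
Since $X_1\le D\le D_*$, induction gives $N^\gamma X_N\le CD_*$ when $N$ is a power of $4$. The monotonicity of $\ov\Pi_2$ extends this to all $K$. \hfill$\square$

{\bf Remark 3.} No smallness of the force is required. For a bounded force the direct flux decays at least as fast as $[\ln(K/s)]^{-2}$, uniformly in $L$. A dual cascade is thus impossible at fixed $\mu$, whatever happens at the large scales. The bounds diverge as $\mu\to0$, so they do not conflict with the flux laws of \cite{LLW}.

\section{Persistent inverse transfer under concentrated forcing}

This section shows by an exact example that a bounded energy density does not by itself make the inverse flux diminish. The example is a zonal jet maintained by sheared waves, a mechanism familiar from the theory of negative eddy viscosity \cite{K76}. The waves are chosen to produce a prescribed stress, as in convex integration \cite{IV,BSV}.

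{\bf Theorem 4.} {\it Let $\mu,s,\epsilon>0$ and $0<\delta<1$. There is a constant $C$ such that, for every sufficiently large $L\in(2\pi/s)\mathbb N$, equation (\ref{sqg}) has a smooth time-periodic solution, with a force supported in $s\le k\le5s$, satisfying $\|f\|_2+\|\theta\|_2\le C$ at all times and
\[
\ov\Pi_1(\ell)\ge(1-\delta)\epsilon\qquad\text{for }\ C(k_0s^2)^{1/3}\le\ell\le s .
\]
The injection $\ov{\av{f\psi}}$ tends to $\epsilon$ as $L\to\infty$.}

{\it Proof.} The solution is constructed with $s=1$, period $1$, and a small damping coefficient $\nu$. The rescaling $\theta\mapsto c\,\theta(sx,sy,cst)$, with $c=\mu/\nu$, then restores $\mu$ and $s$ and multiplies the injection and the flux by $c^3$.

Write $L=\lambda R^3$, with $\lambda$ fixed, and put $Y=y/R$ and ${\rm D}=-i\partial_y$. For a function of $(y,t)$, let $O(R^\gamma)$ mean that each of its $H^n$ norms in $Y$, over one spatial period, is at most $C_nR^\gamma$ uniformly in $t$. Let $|\cdot|_0$ be the $L^2$ norm in $Y$. Then
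\begin{equation}\label{norm}
\av{|v|^2}=\lambda^{-1}R^{-2}|v|_0^2 .
\end{equation}

{\it The waves.} Fix real nonzero functions $\zeta\in C_c^\infty(-1,1)$ and $h\in C_c^\infty(0,1)$, with $|(\zeta^2)''|\le1/2$. The intended jet is
\[
\psi_0=-R^2\zeta(Y)^2,\qquad U_0=-\partial_y\psi_0=R\,(\zeta^2)'(Y).
\]
For $0\le t\le1$, let $\Phi=y-tU_0$ and $\eta=\partial_y\Phi=1-t(\zeta^2)''\in[1/2,3/2]$. Let $\varrho\in C_c^\infty(\mathbb R)$ be real and even, with $\varrho(\eta)=(1+\eta^2)^{-1/2}$ for $|\eta|\le2$. Define
\[
a=h(t)\,\zeta(Y)\Big(-\frac14\int_0^1h^2\varrho'(\eta)\,\d t\Big)^{-1/2},\qquad
\vartheta_0=\nu^{1/2}R\,a\,e^{i\Phi},
\]
extended periodically in $y$ and $t$. The quantity in parentheses is positive, so $a$ is smooth. Choose $S\in C_c^\infty(0,2)$ equal to $1$ on $[1/2,3/2]$, and put $\vartheta=S({\rm D})\vartheta_0$ and $\phi=\varrho({\rm D})\vartheta$. The wave ${\rm Re}(\vartheta e^{ix})$ has streamfunction ${\rm Re}(\phi e^{ix})$.

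Since $\Phi(y+z)-\Phi(y)=z\int_0^1\eta(Y+z'z/R)\,\d z'$, the mean value theorem gives
\begin{equation}\label{shift}
\vartheta_0(y+z)=\nu^{1/2}R\,e^{i\Phi(y)}\big[a\,e^{i\eta z}+O(R^{-1})\big],
\end{equation}
with constants that grow at most polynomially in $z$. For a symbol $n\in C_c^\infty(\mathbb R)$, write $n(\eta)=\int\check n(z)e^{i\eta z}\d z$. Integrating (\ref{shift}) against $\check n$ yields
\begin{equation}\label{wkb}
n({\rm D})\vartheta_0=\nu^{1/2}R\,e^{i\Phi}\big[n(\eta)\,a+O(R^{-1})\big].
\end{equation}
In particular, (\ref{shift}) also holds for $\vartheta$.

{\it The jet.} Set $\theta=\Theta(y,t)+{\rm Re}(\vartheta e^{ix})$, and let $U$ be the zonal velocity of $\Theta$. The $x$-average of $J$ is $-\frac12\partial_y{\rm Im}(\phi\vartheta^*)$. Because $\check\varrho$ is even, this equals $\partial_y^2\tau$, where
\[
\tau=-\frac12\int_0^\infty\check\varrho(z)\int_0^z{\rm Im}\big[\vartheta(y+z-z')\,\vartheta^*(y-z')\big]\,\d z'\,\d z .
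\]
Define $\Theta$ to be the zero-mean, time-periodic solution of the linear equation
\begin{equation}\label{zonal}
\partial_t\Theta+\nu|{\rm D}|\Theta+\partial_y^2\tau=0 .
\end{equation}
The $x$-average of (\ref{sqg}) then holds exactly, with no force. By (\ref{shift}),
\[
\tau=-\frac{\nu R^2a^2}2\int_0^\infty z\,\check\varrho(z)\sin(\eta z)\,\d z+O(R)
=\frac{\nu R^2a^2}4\varrho'(\eta)+O(R).
\]
The choice of $a$ gives $\ov\tau=\nu\psi_0+O(R)$. Hence $\ov\Theta=\nu^{-1}|{\rm D}|\ov\tau=|{\rm D}|\psi_0+O(1)$.

For the oscillating part, the $n$th temporal Fourier coefficient of $\Theta$ is bounded in each norm by that of $\partial_y^2\tau=O(1)$, divided by $2\pi|n|$. Summing with the Cauchy--Schwarz inequality gives $\Theta-\ov\Theta=O(1)$. Therefore
\begin{equation}\label{jet}
\Theta=O(R),\qquad \partial_y\Theta=O(1),\qquad U=U_0+O(1).
\end{equation}

{\it The force.} Equation (\ref{sqg}) holds with $f={\rm Re}(f^{(1)}e^{ix}+f^{(2)}e^{2ix})$, where
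\begin{align*}
f^{(1)}&=(\partial_t+iU)\vartheta+i\phi\,\partial_y\Theta+\nu(1+{\rm D}^2)^{1/2}\vartheta,\\
f^{(2)}&=\tfrac i2(\phi\,\partial_y\vartheta-\vartheta\,\partial_y\phi).
\end{align*}
The meridional wavenumbers of $\vartheta$ and $\phi$ lie in $(0,2)$, and those of $\Theta$ lie in $(-2,2)$. So $f$ is supported in $1\le k\le5$.

By (\ref{wkb}), the two products in $f^{(2)}$ have the same leading term, of order $R^2$. Hence $|f^{(2)}|_0\le CR$. For $f^{(1)}$, note that
\[
(\partial_t+iU_0)\vartheta=\nu^{1/2}R\,S({\rm D})(e^{i\Phi}\partial_ta)+i[U_0,S({\rm D})]\vartheta_0 .
\]
The commutator is bounded on $L^2$ by $\sup|\partial_yU_0|\int|z\check S(z)|\,\d z\le C$. Together with (\ref{jet}), this gives $|f^{(1)}|_0\le CR$. By (\ref{norm}), $\|f\|_2$ and $\|\theta\|_2$ are bounded uniformly in $L$ and $t$.

{\it The flux.} Define the constants
\[
I_1=\int[(\zeta^2)']^2\,\d Y,\qquad I_2=\int[(\zeta^2)'']^2\,\d Y,\qquad I_3=\frac12\iint a^2\,\d Y\,\d t,
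\]
which do not depend on $\nu$ or $\lambda$. For a periodic solution the injection equals $\nu E$, and this tends to $\nu(I_1+\nu I_3)/\lambda$. For $\ell\le1$, (\ref{jet}) and Parseval's identity give
\[
\ov\Pi_1(\ell)=\nu\,\ov{\|\Theta^{<\ell}\|_2^2}
\ge\nu\,\ov{\av{U^2}-\ell^{-2}\av{(\partial_yU)^2}}
\ge\frac\nu\lambda\Big[I_1-o(1)-\frac{I_2+o(1)}{(\ell R)^2}\Big].
\]
Choose $\nu$ so that $\nu I_3\le\delta I_1/2$, and then $\lambda$ so that the rescaled injection tends to $\epsilon$. The stated bound follows once $\ell R$ exceeds a constant. Finally, $R^{-1}=(\lambda k_0/2\pi)^{1/3}$. \hfill$\square$

{\bf Remark 4.} Since $\Theta=O(R)$ in every Sobolev norm, the energy in $R^{-1/2}\le k<1$ is smaller than any power of $1/R$. Thus (\ref{spec}) holds with $\ell=R^{-1/2}$, for any $\alpha$, while the flux across $\ell$ does not diminish. Theorem~1 is therefore false for forces that are bounded only in mean square, and Theorem~2 is false when $m=r=2$.

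{\bf Remark 5.} The example does not contradict (\ref{tran}), because its large-scale energy sits near $k=1/R$ instead of following a power law. It does refute the general inference in \cite{Tran} that bounded energy and a fixed forcing scale leave the wavenumbers $k\ll s$ almost empty. The force is tailored to the flow and concentrated on a thin strip, and the transfer is nonlocal in wavenumber. There is no direct cascade, since the force itself removes the waves after they have been sheared.

\section{Conclusion}

The transfers of both SQG invariants have been bounded uniformly in the domain size and the averaging time, at fixed Ekman damping. For a bounded band-limited force there is no direct cascade, and hence no dual cascade, without any hypothesis on the flow. A persistent inverse flux would require both a spectrum that violates (\ref{spec}) for every $\alpha<\sqrt{15}-3$ and temperature moments that diverge at every order above $7/3$.

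Two features of the problem are used for the inverse transfer. The conservation of $\Psi_1$ makes the weighted nonlinear term small wherever the local density of $\Psi_1$ is small. A bounded force, in turn, does little work in the remaining region. The example of Section~5 shows that the second feature is needed, and that the bound on the energy cannot replace it.

The exponents $\sqrt{15}-3$ and $7/3$ are not claimed to be optimal. For $\sqrt{15}-3\le\alpha<1$, the present work gives a domain-independent bound only under the moment hypothesis of Theorem~2. Whether a bounded force alone excludes a persistent inverse flux remains open.

\end{document}
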